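\documentclass{article}

\usepackage{amsthm}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}
\usepackage[matrix, arrow]{xy}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Kor}[Thm]{Corollary}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Assumption}[Thm]{General Assumptions}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Df}{Def}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\title{Integral motives of cyclic coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $Y_s \to X$ be obtained by extracting an $s$th root of a $\Gm$-quasi-invariant function of weight prime to $s$. For smooth affine varieties, Syed proved that this covering induces isomorphisms on Chow groups once $s$ is inverted. We compute the difference between $Y_s$ and $X$ without inverting $s$. Our formula holds in every bidegree and every representable cohomology theory, over a general base and with no smoothness hypothesis. We also give a presentation of the integral Chow groups of $Y_s$. In the smooth case we determine its motive and decide exactly when it is stably $\A^1$-contractible. Finally, we show that the $\Gm$-action cannot be dispensed with, even in the situation where Smith theory makes it unnecessary in topology.
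\end{abstract}

\tableofcontents

\section{Introduction}

Much of the interest in the motivic cohomology of topologically contractible smooth affine complex varieties comes from the generalized Serre question on the triviality of their vector bundles (cf. \cite[Question 6]{AO}). The two main sources of such varieties are affine modifications and cyclic coverings. The motivic behaviour of affine modifications was studied in \cite{DPO} and \cite{ADO}. For cyclic coverings, the basic topological result is due to Kaliman (cf. \cite{K}, \cite[Theorem 5.1]{Z}). It concerns a covering of order $s$ of a contractible variety, branched along the zero locus of a $\Gm$-quasi-invariant of weight prime to $s$. Under a hypothesis on fundamental groups, the covering is contractible if the branch divisor is $\Z/\ell$-acyclic for all primes $\ell \mid s$.

The motivic study of these coverings was begun by Syed. For smooth affine varieties over an algebraically closed field of characteristic $0$, he proved that the covering map induces isomorphisms on $H^{2i,i}(-,R)$ if $s \in R^{\times}$ (cf. \cite[Theorem 1.3]{Sy1}). He treated other bidegrees under an additional vanishing hypothesis (cf. \cite[Theorem 3.17]{Sy1}). Integral results were known for certain bicyclic coverings (cf. \cite[Theorem 1.4]{Sy1}) and for Koras--Russell threefolds (cf. \cite{HKO}, \cite{Sy2}, \cite{LR}). In this paper we solve the integral problem in general. Our setting is the following.

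\begin{Def}\label{Coverings}
Let $S$ be a noetherian scheme of finite dimension, let $X$ be a separated $S$-scheme of finite type, let $f \in \mathcal{O}(X)$ and let $s>1$. We put
\begin{itemize}
\item $F_0 = \{f=0\}$, $F_1 = \{f=1\}$ and $U = X \setminus F_0$;
\item $Y_s = \{u^s = f\} \subset X \times \A^1$;
\item $F = \{u=0\} \subset Y_s$ and $U_s = Y_s \setminus F$.
\end{itemize}
The projection $\varphi: Y_s \to X$ is the cyclic covering of order $s$ defined by $f$. It identifies $F$ with $F_0$.
\end{Def}

\begin{Assumption}\label{Assumptions}
We assume that $\Gm$ acts on $X$ over $S$ and that $f(\lambda x) = \lambda^d f(x)$ for an integer $d$ prime to $s$. Inverting the action if necessary, we take $d>0$.

We speak of \emph{the smooth case} if moreover $S = \Spec(k)$ with $k$ algebraically closed of characteristic $0$, $X$ is a smooth variety, $f \neq 0$ and $F_0$ is smooth. Then $Y_s$ and $F_1$ are smooth too.
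\end{Assumption}

Let $s_{\epsilon}$ be the endomorphism of the sphere spectrum defined by the $s$th power map of $\PP^1$; it acts on motivic cohomology as multiplication by $s$. Our main theorem expresses the relative cohomology of the covering through the relative cohomology of the branch locus (cf. Theorem \ref{Main} and Corollary \ref{Cohomology}):

\begin{Thm}\label{IntroMain}
Under the General Assumptions \ref{Assumptions}, for every $E \in \SH(S)$ and all $(p,q) \in \Z^2$ there is an isomorphism
\[
E^{p,q}(X,Y_s) \oplus E^{p-1,q-1}(X,Y_s) \cong (E/s_{\epsilon})^{p-2,q-1}(X,F_0).
\]
Hence $\varphi^{*}: E^{*,*}(X) \to E^{*,*}(Y_s)$ is bijective if and only if the restriction $(E/s_{\epsilon})^{*,*}(X) \to (E/s_{\epsilon})^{*,*}(F_0)$ is bijective.
\end{Thm}

If $E$ is motivic cohomology with coefficients in $R$ and $s \in R^{\times}$, then $E/s_\epsilon = 0$. This special case already extends Syed's theorem to all bidegrees. For Chow groups we obtain generators and relations (cf. Theorem \ref{Chow}):

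\begin{Thm}\label{IntroChow}
Under the General Assumptions \ref{Assumptions}, let $S$ be the spectrum of any field. Let $\iota: F_0 \to X$ be the inclusion and let $Q_j$ be the cokernel of $\iota^{*}: CH_{j+1}(X) \to CH_j(F_0)$. Then
\[
CH_j(Y_s) \cong \bigl(CH_j(X) \oplus Q_j\bigr)/\{(\iota_{*}\alpha, -s\alpha) \mid \alpha \in Q_j\}.
\]
\end{Thm}

In the smooth case we determine the whole motive. We deduce a motivic version of Kaliman's theorem together with its converse (cf. Theorems \ref{Motive} and \ref{Criterion}):

\begin{Thm}\label{IntroMotive}
In the smooth case, let $i: F_1 \to X$ be the inclusion and let $T$ be the automorphism of $F_1$ given by a primitive $d$th root of unity.
\begin{itemize}
\item[(a)] The integral motive $M(Y_s)$ is the cone of
\[
\bigl(i,\, -(1+T+\dots+T^{s-1})\bigr): M(F_1) \to M(X) \oplus M(F_1).
\]
\item[(b)] The variety $Y_s$ is stably $\A^1$-contractible if and only if $X$ is stably $\A^1$-contractible and $M(F_0) \otimes \Z/s \to \Z/s$ is an isomorphism.
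\end{itemize}
\end{Thm}

We also show that a bicyclic covering $\{f+u^s+v^t=0\} \to X$ over a field, with $d,s,t$ pairwise coprime, induces an isomorphism in every representable cohomology theory (cf. Corollary \ref{Bicyclic}). No hypothesis on $X$ or $F_0$ is needed.

It remains to ask whether the action is really necessary. For a prime $s = \ell$, classical Smith theory shows without any action that $Y_\ell$ is $\Z/\ell$-acyclic if $X$ and $F_0$ are. One would therefore hope that the criterion in Theorem \ref{IntroMain} holds for motivic cohomology with $\Z/\ell$-coefficients and arbitrary $f$. We disprove this (cf. Theorem \ref{NoAction}):

\begin{Thm}\label{IntroNoAction}
For every prime $\ell$ there are a stably $\A^1$-contractible smooth affine complex variety $X$ and a function $f$ on it such that $F_0$ is an affine space, but $H^{*,*}(X,\Z/\ell) \to H^{*,*}(Y_\ell,\Z/\ell)$ is not bijective.
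\end{Thm}

Theorems \ref{IntroMain} and \ref{IntroChow} rest on the observation that the action identifies $Y_s \times \Gm$ with a scheme which is a trivial $\Gm$-bundle over $U$. This scheme is a $\Gm$-torsor over the root stack of $(X,F_0)$, so Theorem \ref{IntroChow} is related to the computation of Chow rings of root stacks contained in \cite{ArO}. The operator $1+T+\dots+T^{s-1}$ is familiar from the topology of branched coverings. From \cite{Sy1} we take the use of the transposed graph of $\varphi$ and the idea of viewing a bicyclic covering as a cyclic covering in two ways.

Section \ref{Background} collects the facts that we use. Section \ref{Results} contains the proofs of Theorems \ref{IntroMain}, \ref{IntroChow} and \ref{IntroMotive}. Section \ref{Examples} is devoted to examples, including the one of Theorem \ref{IntroNoAction}.

\section{Background}\label{Background}

For a morphism of schemes $V' \to V$, we write $V/V'$ for the homotopy cofiber of $V'_{+} \to V_{+}$. All pushouts and cofibers of spaces, spectra and motives are meant in the homotopical sense.

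\subsection{Motives}\label{Motives}

Let $k$ be algebraically closed of characteristic $0$ and let $\DM(k,R)$ be Voevodsky's category of motives (cf. \cite{MVW}). We have $M(\Gm) = \Z \oplus \Z(1)[1]$, with $\Hom(\Z,\Z(1)[1]) = k^{\times}$ and $\Hom(\Z(1)[1],\Z)=0$. A point $c \in k^{\times}$ defines the morphism $(1,c): \Z \to M(\Gm)$. Translation by $c$ acts by the unipotent matrix with off-diagonal entry $c$. In particular, $\mu_d$ acts trivially on $M(\Gm)$ once $d$ is inverted.

Let $\psi: V' \to V$ be a finite flat morphism of degree $n$ between smooth schemes. Its transposed graph defines $\psi^t: M(V) \to M(V')$, and $\psi \psi^t = n$. If $\psi$ is an \'etale Galois cover with group $G$, then $\psi^t \psi = \sum_{g \in G} g$ (cf. \cite[Section 3]{Sy1}). Thus $M(V) = M(V')^G$ once $n$ is inverted. The $s$th power map $[s]$ of $\Gm$ acts as $s$ on $\Z(1)[1]$, so $[s]^t$ restricts to the identity of $\Z(1)[1]$.

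\subsection{Cohomology theories and cdh descent}\label{cdh}

Let $\mathcal{H}^{cdh}_{\bullet}(S)$ be the pointed $\A^1$-homotopy category of separated $S$-schemes of finite type for the cdh topology (cf. \cite{V2}). In this category $\A^1$ is contractible and Nisnevich squares are pushouts. Moreover, if $V' \to V$ is proper and an isomorphism outside a closed subscheme $Z \subset V$ with preimage $Z'$, then $V$ is the pushout of $Z \leftarrow Z' \to V'$. In particular, nilpotent immersions are equivalences.

A spectrum $E \in \SH(S)$ defines groups $E^{p,q}(V) = [\one_V, \Sigma^{p,q}E_V]_{\SH(V)}$ for all such schemes $V$. By Cisinski's descent theorem (cf. \cite[Proposition 3.7]{C}), the underlying presheaves of spectra are $\A^1$-invariant cdh sheaves. They therefore extend to $\mathcal{H}^{cdh}_{\bullet}(S)$. We write $E^{p,q}(V,V')$ for the reduced cohomology of $V/V'$.

Put $N_n(z) = 1+z+\dots+z^{n-1}$. Over a field $k$, the element $s_\epsilon$ is given by $N_s(\langle -1 \rangle) \in GW(k)$ (cf. \cite[Lemma 3.14]{Mo}). The Euclidean algorithm shows that
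\begin{equation}\label{Euclid}
(N_m,N_n) = \Z[z] \quad \text{if $m$ and $n$ are coprime.}
\end{equation}

\subsection{Stably $\A^1$-contractible varieties}\label{Contractible}

A pointed smooth variety $V$ is called stably $\A^1$-contractible if $(\PP^1)^{\wedge n} \wedge V$ is $\A^1$-contractible for some $n$. Over an algebraically closed field of characteristic $0$, this holds if and only if the reduced motive $\widetilde{M}(V)$ vanishes. Indeed, $\widetilde{M}(V)=0$ implies $\Sigma^{\infty}V = 0$ by Bachmann's conservativity theorem \cite{Ba}, and then a finite suspension is contractible by compactness (cf. \cite[Section 4]{HKO}).

\subsection{Deformation spaces}

Let $Z \subset D$ be a closed immersion of smooth affine schemes over a smooth affine variety $B$, with ideal $I$. The deformation space $\Df(D,Z) = \Spec \mathcal{O}(D)[t,I/t]$ is smooth over $B \times \A^1$ and functorial for commutative squares. It contains $Z \times \A^1$ and $D \times \Gm$. Such spaces were used as models of suspensions in \cite{ADO}.

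\begin{Lem}\label{Deformation}
The natural map from the pushout of $Z \times \A^1 \leftarrow Z \times \Gm \to D \times \Gm$ to $\Df(D,Z)$ is an equivalence in $\SH(B \times \A^1)$.
\end{Lem}

\begin{proof}
By the localization theorem (cf. \cite[\S 3, Theorem 2.21]{MV}), it suffices to check this over $t \neq 0$ and over $t=0$. There the map is the identity of $D \times \Gm$ and the zero section of the normal bundle of $Z$, respectively.
\end{proof}

\section{Cyclic coverings and their motives}\label{Results}

The General Assumptions \ref{Assumptions} are in force in this section. Fix integers $a,b$ with $bs-ad=1$ and put
\[
P = \{(x,\lambda,u) \in X \times \Gm \times \A^1 \mid u^s = \lambda^d f(x)\}.
\]

\begin{Lem}\label{Untwist}
\begin{itemize}
\item[(a)] The map $(x,\lambda,u) \mapsto ((\lambda x,u),\lambda)$ is an isomorphism $P \to Y_s \times \Gm$. It covers an automorphism of $X \times \Gm$ and is the identity over $\lambda = 1$.
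\item[(b)] The map $\nu(x,t) = (x,\, t^s f(x)^a,\, t^d f(x)^b)$ is an isomorphism $U \times \Gm \to P|_U$, with inverse given by $t = u^{-a}\lambda^b$.
\end{itemize}
\end{Lem}

\begin{proof}
For (a), the automorphism $(x,\lambda) \mapsto (\lambda x,\lambda)$ pulls $f$ back to $\lambda^d f$. Part (b) follows by substitution from $bs-ad=1$.
\end{proof}

Let $\PP^1/s$ denote the cofiber of the $s$th power map $[s]: \PP^1 \to \PP^1$.

\begin{Thm}\label{Main}
In $\mathcal{H}^{cdh}_{\bullet}(S)$ there is an equivalence
\[
S^1 \wedge (X/Y_s) \wedge (\Gm)_{+} \simeq (X/F_0) \wedge (\PP^1/s).
\]
\end{Thm}

\begin{proof}
Choose $m$ with $ms>d$. Glue the closed subschemes
\[
\{u^s = \lambda^d f\} \quad \text{and} \quad \{u'^s = \lambda'^{\,ms-d} f\}
\]
of $X \times \A^2$ along $P$ by means of $\lambda' = \lambda^{-1}$ and $u' = u\lambda^{-m}$. This gives a finite morphism $\rho: \overline{P} \to X \times \PP^1$. We compute its cofiber in two ways.

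The homotopy $(\lambda,u) \mapsto (\tau^s\lambda,\tau^d u)$, $\tau \in \A^1$, contracts the first chart onto $X$. The second chart is contracted in the same way. So $\rho$ is an equivalence over each of the two copies of $X \times \A^1$. Zariski descent and Lemma \ref{Untwist}(a) yield
\[
(X \times \PP^1)/\overline{P} \simeq S^1 \wedge \bigl((X \times \Gm)/P\bigr) \simeq S^1 \wedge (X/Y_s) \wedge (\Gm)_{+}.
\]

For the second computation, put $c(V) = V/(V \times_X F_0)$ for a proper $X$-scheme $V$. By Section \ref{cdh}, a morphism of proper $X$-schemes induces an equivalence on $c$ if it is an isomorphism of reduced schemes over $U$. Over $F_0$, the map $\rho$ is an isomorphism of reduced schemes. Hence $\rho$ and $c(\rho)$ have the same cofiber.

The formulas of Lemma \ref{Untwist}(b) extend $\nu$ to a morphism $\overline{\nu}: U \times \PP^1 \to \overline{P}|_U$. It is an isomorphism over $\lambda \neq 0,\infty$, and an isomorphism of reduced schemes over $\lambda = 0$ and $\lambda = \infty$. The composite $\rho\overline{\nu}$ is $id \times [s]$ followed by the automorphism $t \mapsto f^a t$ of $U \times \PP^1$. Let $\Gamma \subset (X \times \PP^1) \times_X \overline{P}$ and $\Gamma' \subset X \times \PP^1 \times \PP^1$ be the scheme-theoretic closures of the graphs of $\overline{\nu}$ and of this automorphism. We get a commutative diagram of proper $X$-schemes
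\[
\xymatrix{
X \times \PP^1 \ar[d]_{id \times [s]} & \Gamma \ar[l] \ar[r] \ar[d] & \overline{P} \ar[d]^{\rho} \\
X \times \PP^1 & \Gamma' \ar[l] \ar[r] & X \times \PP^1.}
\]
We claim that $c$ turns all horizontal maps into equivalences. Three of them are isomorphisms over $U$. For $\Gamma \to \overline{P}$, let $Z \subset \overline{P}$ be the locus where $f=0$ or $\lambda \in \{0,\infty\}$, and let $Z' \subset \Gamma$ be its preimage. Then $\overline{P}$ is the pushout of $Z \leftarrow Z' \to \Gamma$, and the same holds after base change to $F_0$. So $c(\overline{P})$ is the pushout of $c(Z) \leftarrow c(Z') \to c(\Gamma)$. Since $Z' \to Z$ is an isomorphism of reduced schemes over $U$, the claim follows.

Thus the cofiber of $\rho$ is that of $id \wedge [s]_{+}$ on $c(X \times \PP^1) = (X/F_0) \wedge \PP^1_{+}$. This is $(X/F_0) \wedge (\PP^1/s)$.
\end{proof}

\begin{Kor}\label{Cohomology}
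There are isomorphisms, natural in $E \in \SH(S)$,
\[
E^{p,q}(X,Y_s) \oplus E^{p-1,q-1}(X,Y_s) \cong (E/s_{\epsilon})^{p-2,q-1}(X,F_0).
\]
In the smooth case, we have in $\DM(k,\Z)$
\begin{equation}\label{Defect}
M(X/Y_s) \otimes M(\Gm) \cong M(X/F_0)(1)[1] \otimes \Z/s.
\end{equation}
\end{Kor}

\begin{proof}
We have $\Sigma^{\infty}(\Gm)_{+} = \one \oplus \Sigma^{1,1}\one$ and $\Sigma^{\infty}(\PP^1/s) = \Sigma^{2,1}\one/s_\epsilon$. The function spectrum from the latter to $E$ is $\Sigma^{-3,-1}E/s_\epsilon$. Now apply $E^{p+1,q}$ to Theorem \ref{Main}. In the smooth case, naturality in $E$ and the Yoneda lemma show that the equivalence of Theorem \ref{Main} holds in $\SH(k)$. Passing to motives gives (\ref{Defect}).
\end{proof}

This proves Theorem \ref{IntroMain}. We turn to Chow groups, graded by dimension. Let $\iota: F_0 \to X$ and $\kappa: F_0 \cong F \to Y_s$ be the inclusions. The Gysin map $\iota^{*}$ sends a subvariety $V$ to the divisor of $f|_V$ if $V \not\subset F_0$, and to $0$ otherwise (cf. \cite[Chapter 2]{Fu}). In particular, $\iota_{*}\iota^{*} = 0$.

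\begin{Thm}\label{Chow}
Let $S$ be the spectrum of a field $k$. The map
\[
(\varphi^{*},\kappa_{*}): CH_j(X) \oplus CH_j(F_0) \to CH_j(Y_s)
\]
is surjective. Its kernel consists of the pairs $(\iota_{*}\alpha,\, \iota^{*}\beta - s\alpha)$ with $\alpha \in CH_j(F_0)$ and $\beta \in CH_{j+1}(X)$.
\end{Thm}

\begin{proof}
For any $V$, flat pullback $CH_j(V) \to CH_{j+1}(V \times \Gm)$ is bijective, with inverse given by restriction to $\lambda=1$. So Lemma \ref{Untwist}(a) identifies $CH_j(Y_s)$ with $CH_{j+1}(P)$. Under this identification, $\varphi^{*}$ becomes pullback along the flat projection $\pi: P \to X$, and $\kappa_{*}$ becomes pushforward from $\{u=0\} = F_0 \times \Gm$.

Write $A_j(V)$ for the homology of Rost's cycle complex for Milnor $K$-theory at the term $\bigoplus_{\dim v = j+1} k(v)^{\times}$. By \cite[Sections 4 and 5]{R} and Lemma \ref{Untwist}(b), pullback along $\pi$ gives a map of exact localization sequences
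\[
\xymatrix@C=1.4em{
A_j(U) \ar[r]^-{\partial} \ar[d]^{\pi^{*}} & CH_j(F_0) \ar[r]^-{\iota_{*}} \ar[d]^{s} & CH_j(X) \ar[r] \ar[d]^{\varphi^{*}} & CH_j(U) \ar[r] \ar@{=}[d] & 0 \\
A_{j+1}(U \times \Gm) \ar[r]^-{\partial'} & CH_j(F_0) \ar[r]^-{\kappa_{*}} & CH_j(Y_s) \ar[r] & CH_j(U) \ar[r] & 0.}
\]
The second vertical map is $s$ because $\pi^{-1}(F_0)$ is defined by $u^s=0$.

By localization and homotopy invariance (cf. \cite[Proposition 8.6]{R}), the group $A_{j+1}(U \times \Gm)$ is generated by the image of $\pi^{*}$ and by the units $t$ on the varieties $(V \cap U) \times \Gm$, where $V \not\subset F_0$ is a subvariety of $X$ of dimension $j+1$. On $\pi^{-1}(V)$, the function $t = u^{-a}\lambda^b$ has divisor $-a[(V \cap F_0) \times \Gm]$. Therefore $\im \partial' = s \im \partial + a \im \iota^{*}$. Since $\im \iota^{*} \subset \ker \iota_{*} = \im \partial$ and $a$ is prime to $s$, we obtain
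\[
\ker \kappa_{*} = s \ker \iota_{*} + \im \iota^{*}.
\]

The diagram now shows that $(\varphi^{*},\kappa_{*})$ is surjective and kills the stated pairs. Conversely, let $\varphi^{*}\gamma + \kappa_{*}\delta = 0$. Then $\gamma|_U = 0$, so $\gamma = \iota_{*}\alpha_1$ and $\kappa_{*}(s\alpha_1+\delta) = 0$. Hence $s\alpha_1 + \delta = s\alpha_0 + \iota^{*}\beta$ with $\iota_{*}\alpha_0 = 0$, and we take $\alpha = \alpha_1-\alpha_0$.
\end{proof}

This is Theorem \ref{IntroChow}. With the notation used there, we can read off the kernel and cokernel of $\varphi^{*}$:

\begin{Kor}
There is an exact sequence
\[
\{\alpha \in Q_j \mid s\alpha = 0\} \xrightarrow{\iota_{*}} CH_j(X) \xrightarrow{\varphi^{*}} CH_j(Y_s) \to Q_j/sQ_j \to 0.
\]
\end{Kor}

To determine $M(Y_s)$ itself, we use the transpose of $\varphi$.

\begin{Lem}\label{Transfer}
In the smooth case, $\varphi^t: M(X/U) \to M(Y_s/U_s)$ is an isomorphism.
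\end{Lem}

\begin{proof}
The correspondence $\varphi^t$ is compatible with \'etale base change on $X$. By Mayer--Vietoris the assertion is Zariski local, so we may assume that $f$ is the last coordinate of an \'etale map $X \to \A^n$. Remove from $X \times_{\A^n} (F_0 \times \A^1)$ the complement of the diagonal in the fiber $F_0 \times_{\A^{n-1}} F_0$ over $0 \in \A^1$. The result is a Nisnevich neighbourhood of $F_0$ both in $X$ and in $F_0 \times \A^1$, compatibly with the maps to $\A^1$. By excision we may thus assume that $f$ is the projection $F_0 \times \A^1 \to \A^1$. Then our map is $M(F_0)[1]$ tensored with the restriction of $[s]^t$ to $\Z(1)[1]$, which is the identity.
\end{proof}

\begin{Thm}\label{Motive}
In the smooth case, let $i$ and $T$ be as in Theorem \ref{IntroMotive}. There is a distinguished triangle in $\DM(k,\Z)$
\[
M(F_1) \xrightarrow{(i,\,-N_s(T))} M(X) \oplus M(F_1) \to M(Y_s) \to M(F_1)[1]
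\]
whose second map restricts to $\varphi^t$ on $M(X)$.
\end{Thm}

\begin{proof}
The maps $\psi(x,\lambda) = \lambda x$ and $\psi_s(x,\lambda) = (\lambda^s x,\lambda^d)$ exhibit $F_1 \times \Gm$ as a Galois cover of $U$ and of $U_s$ with group $\mu_d$. An element $\zeta$ acts by $(\zeta x,\zeta^{-1}\lambda)$ and by $(\zeta^s x,\zeta^{-1}\lambda)$, respectively. We have $\varphi\psi_s = \psi \circ (id \times [s])$, and this square is cartesian because $d$ is prime to $s$.

For $c \in k^{\times}$ put $j_c = \psi_s(-,c): M(F_1) \to M(U_s)$. By Section \ref{Motives}, a sum $j_{c_1}+\dots+j_{c_s}$ depends only on the product $c_1 \cdots c_s$. Choose $\eta \in \mu_d$ such that $T$ is the action of $\eta^s$. Then
\[
\varphi^t i = \sum_{\xi \in \mu_s} j_{\xi} \quad \text{and} \quad j_c N_s(T) = \sum_{n=0}^{s-1} j_{c\eta^n}.
\]
As $k$ is algebraically closed, we can choose $c$ such that these two sums agree. Then the composite
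\begin{equation}\label{Open}
M(F_1) \xrightarrow{(i,\,-N_s(T))} M(U) \oplus M(F_1) \xrightarrow{(\varphi^t,\,j_c)} M(U_s)
\end{equation}
is zero. We claim that (\ref{Open}) becomes a split short exact sequence after inverting $s$, and also after inverting $d$.

Invert $s$. By (\ref{Defect}) applied to $U$, the map $\varphi: M(U_s) \to M(U)$ is an isomorphism, and hence so is $\varphi^t$. The polynomial $N_s$ is invertible modulo $z-1$, and modulo $N_d$ by (\ref{Euclid}). Since $T^d=1$, the map $N_s(T)$ is an isomorphism too. This proves the first case.

Now invert $d$. Write $M(F_1) = M_0 \oplus M_1$, where $T=1$ on $M_0$ and $N_d(T)=0$ on $M_1$. Then $N_s(T)$ equals $s$ on $M_0$ and is invertible on $M_1$ by (\ref{Euclid}). By Section \ref{Motives}, the covers $\psi$ and $\psi_s$ identify both $M(U)$ and $M(U_s)$ with $M_0 \otimes M(\Gm)$. The cartesian square identifies $\varphi^t$ with $id \otimes [s]^t$. So (\ref{Open}) is the direct sum of $M_1 \xrightarrow{\cong} M_1 \to 0$ and the tensor product of $M_0$ with a sequence
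\[
\Z \to M(\Gm) \oplus \Z \to M(\Gm).
\]
Here the second map is the identity on $\Z(1)[1]$. Cancelling this summand leaves the split exact sequence $\Z \xrightarrow{(1,-s)} \Z^2 \xrightarrow{(s,1)} \Z$. This proves the claim.

Choose a null-homotopy of (\ref{Open}). It gives a map from the cone of the first arrow to $M(U_s)$, which is an isomorphism by the claim since $d$ and $s$ are coprime. Thus $\varphi^t: M(U) \to M(U_s)$ is the pushout of $N_s(T)$ along $i$. By Lemma \ref{Transfer}, its further pushout along $M(U) \to M(X)$ is $\varphi^t: M(X) \to M(Y_s)$. Composing the two pushout squares proves the theorem.
\end{proof}

\begin{Thm}\label{Criterion}
In the smooth case, $Y_s$ is stably $\A^1$-contractible if and only if $X$ is stably $\A^1$-contractible and $M(F_0) \otimes \Z/s \to \Z/s$ is an isomorphism.
\end{Thm}

\begin{proof}
We use the criterion of Section \ref{Contractible}. If $\widetilde{M}(X)=0$, then (\ref{Defect}) shows that $\widetilde{M}(Y_s)=0$ is equivalent to the condition on $F_0$. So it remains to prove that $\widetilde{M}(Y_s)=0$ implies $\widetilde{M}(X)=0$. After inverting $s$, this follows from (\ref{Defect}).

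Let $\ell$ be a prime dividing $s$ and work in $\DM(k,\Z/\ell)$. There $d$ is invertible and $s=0$. With the notation of the previous proof, Theorem \ref{Motive} gives
\[
\Z/\ell \cong M(Y_s) \cong M_0 \oplus \operatorname{cone}(M_0 \to M(X)).
\]
The unit object is indecomposable, and $M_0 \neq 0$ because $F_1 \neq \emptyset$. Hence $M(X) \cong M_0 \cong \Z/\ell$, so the reduced motive of $X$ vanishes modulo $\ell$. It follows that $s$ is invertible on the integral motive $\widetilde{M}(X)$, which is therefore zero.
\end{proof}

Our last consequence of Theorem \ref{Main} strengthens \cite[Theorem 1.4]{Sy1}.

\begin{Kor}\label{Bicyclic}
Let $S = \Spec(k)$ for a field $k$, let $t>1$ be prime to $ds$ and put $Y_{s,t} = \{f+u^s+v^t=0\} \subset X \times \A^2$. Then $E^{*,*}(X) \to E^{*,*}(Y_{s,t})$ is bijective for every $E \in \SH(k)$. In the smooth case, $Y_{s,t} \to X$ is an equivalence in $\SH(k)$.
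\end{Kor}

\begin{proof}
The scheme $Y_{s,t}$ is the covering of order $t$ of $X \times \A^1$ defined by $-(f+u^s)$. This function has weight $ds$ for the action $(\lambda^s x,\lambda^d u)$. As $t_\epsilon^2$ acts trivially on $E/t_\epsilon$, Corollary \ref{Cohomology} shows that $t_\epsilon^2$ annihilates the $GW(k)$-module $E^{*,*}(X,Y_{s,t})$. By symmetry, so does $s_\epsilon^2$. These two elements generate the unit ideal by (\ref{Euclid}). In the smooth case $Y_{s,t}$ is smooth, and the Yoneda lemma applies.
\end{proof}

\begin{Rem}
Suppose that $e = \gcd(d,s)$ is not $1$. Our results still apply to $Y_s \to Y_e$, which has order $s/e$ and is defined by a function of weight $d/e$. The remaining step $Y_e \to X$ is as general as a covering without any action. Indeed, for an arbitrary pair $(X,f)$, the function $\lambda^e f$ on $X \times \Gm$ has weight $e$ for translation on $\Gm$, and its covering of order $e$ is $Y_e \times \Gm$. So Theorem \ref{NoAction} below also shows that the criterion of Theorem \ref{IntroMain} fails for $d=s=\ell$, even with $\Z/\ell$-coefficients.
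\end{Rem}

\section{Examples}\label{Examples}

The base field is algebraically closed of characteristic $0$ in the first two subsections, and is $\C$ in the last two.

\subsection{Cyclic coverings of affine spaces with torsion cycles}

Let $X = \A^{2n+2}$ and $f = x+x^2y+z_1w_1+\dots+z_nw_n$. Giving $x,y,z_i,w_i$ the weights $1,-1,1,0$, we are in the smooth case with $d=1$. For $n=0$ we have $F_1 \cong \Gm$. Each additional summand $z_iw_i$ replaces $F_1$ by its deformation space in the ambient affine space. By Lemma \ref{Deformation}, this twists the reduced motive by $(1)[2]$. So $\widetilde{M}(F_1) = \Z(n+1)[2n+1]$, and Theorem \ref{Motive} gives
\[
M(Y_s) \cong \Z \oplus \Z/s\,(n+1)[2n+1], \qquad CH^{n+1}(Y_s) \cong \Z/s.
\]
Thus the correction term of Theorem \ref{IntroChow} occurs in every positive codimension.

\subsection{Cyclic coverings of Koras--Russell threefolds}

The coverings of \cite[Sections 4.1--4.3]{Sy1} have a stably $\A^1$-contractible base and are branched along an affine space. They were shown there to have trivial Chow groups in positive codimension after inverting $s$. By Theorem \ref{Criterion} they are stably $\A^1$-contractible. By Corollary \ref{Bicyclic}, so are the fourfolds of \cite[Section 4.4]{Sy1} and the threefolds $x+x^my^{\alpha_1}+z^{\alpha_2}+t^{\alpha_3}=0$ of \cite{Sy2}, where the $\alpha_i$ are pairwise coprime. For the latter, note that $x+x^my^{\alpha_1}$ has weight $\alpha_1$ on $\A^2$ if $x$ and $y$ have weights $\alpha_1$ and $1-m$.

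\subsection{Cyclic coverings without a $\Gm$-action}

We prove Theorem \ref{IntroNoAction} by first finding a counterexample among motivic spectra over $\Gm$ and then turning it into a variety. The construction does not give a useful bound on the dimension.

Fix a prime $\ell$. Let $B$ and $B'$ be copies of $\Gm$ and let $\sigma: B' \to B$ be the map $u \mapsto u^{\ell}$. For a spectrum $\mathcal{G}$ over $B$ or $B'$, let $M(\mathcal{G}) \in \DM(\C,\Z)$ be its motive after forgetting the base, so that $M(\Sigma^{\infty}V_{+}) = M(V)$. We call $\mathcal{G}$ \emph{finite} if it is obtained from suspension spectra of smooth affine schemes over the base by finitely many cones and functors $\Sigma^{p,q}$.

\begin{Lem}\label{Spectrum}
There is a finite $\mathcal{F} \in \SH(B)$ with $\mathcal{F}[1/\ell] = 0$ and $M(\mathcal{F}) = 0$ such that $M(\sigma^{*}\mathcal{F})$ has non-zero motivic cohomology with $\Z/\ell$-coefficients.
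\end{Lem}

\begin{proof}
Put $G = \Sigma^{1,1}\one$. The unit $u$ defines a map $[u]: \one \to G$ over $B'$. Since $\sigma$ is finite \'etale, the left and right adjoints $\sigma_{\sharp}$ and $\sigma_{*}$ of $\sigma^{*}$ agree (cf. \cite{Ay}). Consider the maps of finite spectra
\[
\sigma_{\sharp}\one \xrightarrow{\alpha} \one \oplus G \xrightarrow{\beta} \sigma_{*}G
\]
which are adjoint to $(1,[u])$ and $(-[u],1)$.

The composite $\beta\alpha$ corresponds to $[u_1]-[u_2]: \one \to G$ over $B' \times_B B'$. This scheme is the disjoint union of the copies $\{u_1 = \zeta u_2\}$ of $\Gm$, for $\zeta \in \mu_\ell$. By Morel's theorem (cf. \cite{Mo}), the group of maps $\one \to G$ over $\Gm$ is $K_1^{MW}(\C) \oplus GW(\C) = \C^{\times} \oplus \Z$. The two components record the value at $1$ and the degree. Our class is $(\zeta,0)$, so $\beta\alpha$ is divisible by $\ell^2$. As $\ell^2$ kills $\one/\ell$, the map $\beta/\ell$ factors through a map $\operatorname{cone}(\alpha/\ell) \to \sigma_{*}G/\ell$. Let $\mathcal{F}$ be the cone of the latter. It is finite, and $\mathcal{F}[1/\ell]=0$.

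The map $M(\alpha): M(B') \to M(B) \otimes M(\Gm)$ is induced by $u \mapsto (u^\ell,u)$. It is split by the second projection, with complement
\[
L = \Z(1)[1] \otimes M(\Gm) = \Z(1)[1] \oplus \Z(2)[2].
\]
The map $M(\beta)$ is obtained by applying the transfer $M(B) \to M(B')$ and then $(-[u],1)$. The transfer followed by $\sigma$ is multiplication by $\ell$, so the transfer is the identity on $\Z(1)[1]$. Hence $M(\beta)$ maps $L$ to $M(B')(1)[1] = \Z(1)[1] \oplus \Z(2)[2]$ by a triangular matrix with diagonal entries $-1$ and $1$. This is an isomorphism, and so $M(\mathcal{F})=0$.

Finally, $\sigma^{*}\mathcal{F}$ is built from $(\one/\ell)^{\oplus \ell}$, $(\one \oplus G)/\ell$ and $(G/\ell)^{\oplus \ell}$. The groups $H^{*,0}(-,\Z/\ell)$ of these spectra over $B'$ have total dimensions $2\ell$, $2$ and $0$. Since $2\ell \neq 2$, the last assertion follows.
\end{proof}

\begin{Lem}\label{Model}
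Let $\mathcal{F} \in \SH(B)$ be finite. There are an affine scheme $D$ and a smooth morphism $g: D \to \A^1_B$ such that $\Sigma^{\infty}(D/g^{-1}(0)) \simeq \Sigma^{p,q}\mathcal{F}$ in $\SH(B)$ for some $p,q$.
\end{Lem}

\begin{proof}
By an $n$-cube we mean a contravariant functor $I \mapsto Z_I$ from subsets of $\{1,\dots,n\}$ to smooth affine schemes over the base.

\emph{Step 1: some $\Sigma^{p,q}\mathcal{F}$ is the total cofiber of a cube.} The motivic homotopy category of $B$ is a localization of simplicial presheaves on smooth affine $B$-schemes at maps between finite cell complexes, with cells $V \times \Delta^r$ (cf. \cite[Section 3]{AHW}). A stable map between pointed finite complexes $\mathcal{X}$ and $\mathcal{Y}$ exists unstably after a finite suspension (cf. \cite[Theorem 5.2]{V1}). By the small object argument, it is then represented by maps of finite complexes $\mathcal{X} \to \mathcal{Y}' \xleftarrow{\simeq} \mathcal{Y}$. So its cone is again a finite complex. Thus some $\Sigma^{p,q}\mathcal{F}$ is the suspension spectrum of a pointed finite complex $\mathcal{X}$, say of simplicial dimension less than $n$.

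Each $\mathcal{X}_r$ is a finite coproduct of representable presheaves. Replacing it by the corresponding disjoint union gives a simplicial smooth affine $B$-scheme $V_\bullet$. By the dimension bound, $\mathcal{X}$ is equivalent to the homotopy colimit of $V_\bullet$ over $\Delta_{\leq n-1}^{op}$. By cofinality (cf. \cite[Lemma 1.2.4.17]{Lu}), this is the homotopy colimit of $Z_I = V_{|I|-1}$ over the non-empty subsets $I$. Putting $Z_\emptyset = B$, we get a cube with total cofiber $S^1 \wedge \mathcal{X}$.

\emph{Step 2: closed immersions.} Every cube receives a map from a cube of the form $Z_I \times \A^{r_I}$ whose arrows are closed immersions, the map being given by the projections. To see this, we construct polynomial rings $A_I$ over $\mathcal{O}(Z_I)$ by descending induction on $|I|$, such that $A_I \to L_I := \lim_{J \supsetneq I} A_J$ is surjective. Suppose that this has been done for all $J \supsetneq I$. Then $L_I$ surjects onto each $A_J$, because compatible families can be extended one index at a time. So $\prod_J A_J$ is a finite module over its subring $L_I$, and $L_I$ is a finitely generated algebra by the Artin--Tate lemma. We obtain $A_I$ by adjoining one variable to $\mathcal{O}(Z_I)$ for each generator.

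\emph{Step 3: deformation.} After Step 2, the spaces $\Df(Z_I,Z_{I \cup \{n\}})$ with $n \notin I$ form an $(n-1)$-cube over $B \times \A^1$. Repeat Step 2 and this operation until a single smooth affine scheme $D$ over $B \times \A^n$ is left. Let $t_1,\dots,t_n$ be the coordinates, and put $O_J = \{t_i \neq 0 \text{ for all } i \notin J\} \subset \A^n$. By Lemma \ref{Deformation}, $D$ is the $n$-fold iterated pushout in $\SH(B \times \A^n)$ of the schemes $Z_I \times O_J$ with $J \subset I$.

Let $g = t_1+\dots+t_n-1$ and $H = \{g=0\} \subset \A^n$. Then $D/g^{-1}(0)$ is the iterated pushout in $\SH(B)$ of the objects
\[
(Z_I)_{+} \wedge \Theta_J, \qquad \Theta_J = O_J/(O_J \cap H).
\]
If $J \neq \emptyset$, then $O_J \cap H \to O_J$ is a section of a trivial line bundle, so $\Theta_J$ is contractible. Therefore $D/g^{-1}(0)$ is the total cofiber of our cube smashed with $\Theta_\emptyset$. For the same reason, the total cofiber of $J \mapsto \Theta_J$ is $S^n \wedge \Theta_\emptyset$. By Zariski descent and because $0 \notin H$, this total cofiber is also $\A^n/(\A^n \setminus 0)$. So $\Sigma^\infty\Theta_\emptyset \simeq \Sigma^{n,n}\one$, which completes the proof.
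\end{proof}

\begin{Thm}\label{NoAction}
There are a smooth hypersurface $X$ in a complex affine space and a coordinate function $f$ such that
\begin{itemize}
\item[(a)] $X$ is stably $\A^1$-contractible and $F_0$ is an affine space;
\item[(b)] $Y_\ell$ is a smooth hypersurface with the integral singular homology of a point;
\item[(c)] the reduced motivic cohomology of $Y_\ell$ with $\Z/\ell$-coefficients is non-zero.
\end{itemize}
\end{Thm}

\begin{proof}
Apply Lemma \ref{Model} to the spectrum of Lemma \ref{Spectrum} and put $Z = g^{-1}(0)$. Multiplying the components of $D$ by affine spaces, we may assume that $D$ is equidimensional. Embed $D$ as a closed subscheme of some codimension $c>0$ in $W = \A^r \times \A^1$, such that the last coordinate $f$ restricts to the map $D \to B \subset \A^1$. Extend $g$ to a function on $W$, choose generators $h_1,\dots,h_m$ of the ideal of $D$, and put
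\[
X = \{g = h_1y_1+\dots+h_my_m\} \subset W \times \A^m.
\]

Over $W \setminus D$, the projection $X \to W$ is a torsor under a vector bundle. Since $D$ does not meet $\A^r \times 0$, the Quillen--Suslin theorem shows that $F_0$ is an affine space. The preimage of $D$ in $X$ is $Z \times \A^m$. At its points, the differential of the defining equation restricts to $dg \neq 0$ on the tangent space of $D$ relative to $B$. Hence $f: X \to \A^1$ is smooth, and $X \to W$ is transversal to $D$. Comparing the Gysin triangles of $(X,Z \times \A^m)$ and $(W,D)$, we get
\[
\widetilde{M}(X)[1] \cong M(W/X) \cong M(D/Z)(c)[2c].
\]
This is a twist and shift of $M(\mathcal{F}) = 0$, which proves (a).

The hypersurface $Y_\ell$ arises from the same construction after the base change $f = u^\ell$. This base change turns $W$ into another affine space and $(D,Z)$ into its pullback along $\sigma$. So $\widetilde{M}(Y_\ell)$ is a twist and shift of $M(\sigma^{*}\mathcal{F})$. This proves (c), and it shows by Betti realization that $Y_\ell$ is $\Z[1/\ell]$-acyclic.

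The rest is Smith's argument. The group $H^{*}(Y_\ell,F;\Z/\ell)$ is the cohomology of $X$ with values in the extension by zero of the local system $\Z/\ell[\mu_\ell]$ on $U$. This local system is an iterated extension of constant ones, and $H^{*}(X,F_0;\Z/\ell)=0$. So $Y_\ell$ is also $\Z/\ell$-acyclic, and (b) follows.
\end{proof}

\subsection{Cyclic coverings with an acyclic branch divisor}

Finally, we show that the motivic condition on $F_0$ in Theorem \ref{Criterion} cannot be replaced by Kaliman's topological one, even for linear actions on affine spaces. Let $V = \{h=0\} \subset \A^n$ be the hypersurface $Y_\ell$ of Theorem \ref{NoAction}, translated so that $0 \in V$. We use tom Dieck's hyperbolic modification (cf. \cite[Section 4]{Z}). The polynomial $f(z,t) = h(tz)/t$ on $\A^{n+1}$ has weight $1$ for the action $(\lambda z,\lambda^{-1}t)$, and its zero scheme is $F_0 = \Df(V,0)$. By Lemma \ref{Deformation},
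\[
\widetilde{M}(F_0) \cong \widetilde{M}(V) \otimes M(\Gm).
\]
So $F_0$ is smooth and has the integral singular homology of a point, while $\widetilde{M}(F_0) \otimes \Z/\ell \neq 0$. By Theorem \ref{Criterion}, the covering $\{u^s=f\}$ of $\A^{n+1}$ is stably $\A^1$-contractible if and only if $\ell$ does not divide $s$.

\end{document}
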